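# A linear proof of Ambrozio's gap theorem for static three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrozio proved a sharp gap theorem for the boundary area of compact static three-manifolds with positive scalar curvature. His proof solves a Yamabe-type problem on a singular Einstein four-manifold. We give a short proof, including the equality case, that solves one coercive linear equation and then uses the maximum principle and Bochner's formula.

## 1. Introduction

A *compact static triple* $(M^3,g,V)$ is a compact connected Riemannian three-manifold with a smooth function $V$ that is positive in the interior $M^\circ$, vanishes on $\partial M$, and satisfies
$$\nabla^2V-(\Delta V)g-V\operatorname{Ric}=0 .$$
The scalar curvature is then constant, and we normalise it to be $6$. With $E=\operatorname{Ric}-2g$, the equation becomes
$$\nabla^2V=V(E-g),\qquad \Delta V=-3V. \tag{1}$$
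In particular $\partial M\ne\emptyset$. On $\partial M$ we have $\nabla^2V=0$ and, by Hopf's lemma, $\nabla V\neq0$. So each boundary component $\Sigma_i$ is totally geodesic, and $|\nabla V|$ is a constant $k_i>0$ on it.

We identify isometric triples with proportional potentials. The two models are:

- the *hemisphere* $(S^3_+,\ g_{\rm can},\ x_4)$;
- the *cylinder* $\big([0,\pi/\sqrt3]\times S^2,\ dt^2+\tfrac13g_{\rm can},\ \sin(\sqrt3\,t)\big)$.

The main theorem of [A] is the following.

**Theorem C (Ambrozio).** *A compact simply connected static triple with scalar curvature $6$ is the hemisphere, or is the cylinder, or satisfies*
$$\sum_i k_i|\Sigma_i|<\frac{4\pi}{3}\sum_i k_i .$$

We prove it in a form with no topological hypothesis. Write $d\mu=V\,d\mathrm{vol}_g$.

**Theorem 1.** *Let $(M^3,g,V)$ be a compact static triple with scalar curvature $6$, other than the hemisphere. Then*
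$$\int_M|E|^2\,d\mu\ \ge\ 6\,\mu(M), \tag{2}$$
*or equivalently*
$$\sum_i k_i|\Sigma_i|\ \le\ \frac{2\pi}{3}\sum_i k_i\,\chi(\Sigma_i). \tag{3}$$
*Equality holds if and only if the triple is covered by the cylinder.*

Theorem C follows at once, since $\chi(\Sigma_i)\le2$ and a connected covering of a simply connected manifold is trivial.

### Previous work

Boucher–Gibbons–Horowitz [BGH] and Shen [S] proved the bound $|\partial M|\le4\pi$ for connected boundary. Their identity, (10) below, gives the equivalence of (2) and (3).

Inequality (2) is the static analogue of Gursky's $L^2$ gap for the self-dual Weyl curvature of an Einstein four-manifold [Gu]. The relevant Einstein metric is $V^2d\theta^2+g$. It has unavoidable cone singularities when the $k_i$ differ. This happens for Schwarzschild–de Sitter, and for the recent examples with several black holes [LR, Mc].

The only proof of Theorem C that I know in the literature is Ambrozio's. It uses:

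- the solution of a modified Yamabe problem on the singular space;
- boundary regularity for that nonlinear equation;
- a singular Gauss–Bonnet–Chern formula;
- a topological theorem proved with area-minimising surfaces;
- the Kobayashi–Lafontaine classification of conformally flat static metrics.

For smooth Einstein manifolds, Gursky and LeBrun [GL] simplified Gursky's argument; see [C] for a recent account. Their proof relies on the theorem that an Einstein metric minimises the Yamabe functional, which is a sharp Sobolev inequality. Mondello [Mo] proved such an inequality for spaces with cone angles at most $2\pi$. This suggests another route to (2), but it moves the difficulty into the sharp Sobolev inequality on a singular space.

### What is new

The contribution is the proof. The slightly more general statement of Theorem 1 can also be deduced from the results of [A]. Put
$$\operatorname{div}_VX=V^{-1}\operatorname{div}(VX),\qquad \Delta_V=\operatorname{div}_V\nabla,\qquad L=2-\Delta_V,$$
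$$w=|E|/\sqrt6,\qquad v=w^{1/3}.$$
As in [Gu, GL, A], we start from the pointwise inequality $Lv\le2wv$. The new step is to **solve the linear equation $Lu=2wv$**, whose right side is a given function. The maximum principle gives $u\ge v$, and hence
$$0\le \frac{Lu}{2u}\le w .$$
Bochner's formula shows that the square of the middle term has $\mu$-average at least $1$. This proves (2).

None of the five ingredients listed above is needed, and neither is a sharp Sobolev inequality. We also replace the Cotton tensor computations of [A] by the classical Simons formula, applied in the metric $V^{-2}g$.

No result of [A] is used. Besides standard Riemannian geometry [Be], we need only linear elliptic theory in the following form [GT, Theorems 6.17, 8.8, 8.19 and §8.11]. Let $u\in H^1$ be a weak solution of $\partial_i(a^{ij}\partial_ju)-cu=-h$ in a domain of $\mathbb R^n$, with $a^{ij}$ Lipschitz and uniformly elliptic and with $c,h\ge0$ bounded. Then:

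- $u\in C^1\cap W^{2,2}_{\rm loc}$;
- if $u\ge0$, then $u>0$ or $u\equiv0$;
- if the coefficients are smooth and $h\in C^{1,\alpha}$, then $u\in C^3$.

## 2. Three lemmas

The first lemma is known. In dimension four it follows from Derdziński's formula and a refined Kato inequality [Gu, GL], and [A] contains a static version. We give a short three-dimensional proof.

**Lemma 2.** *At interior points where $w>0$, we have $Lv\le2wv$. At a point of equality, $E$ has eigenvalues $(-2w,w,w)$.*

*Proof.* On $M^\circ$ consider the optical metric $\bar g=V^{-2}g$ and the trace-free tensor $T=VE=\nabla^2V+Vg$.

*Step 1: $T$ is a Codazzi tensor for $\bar g$.* In dimension three,
$$R(X,Y)Z=(g+E)(Y,Z)X-(g+E)(X,Z)Y+g(Y,Z)EX-g(X,Z)EY .$$
With $\xi=E(\nabla V,\cdot)$, the Ricci identity for $\nabla^2V$ therefore gives
$$\nabla_iT_{jl}-\nabla_jT_{il}=V_jE_{il}-V_iE_{jl}+\xi_jg_{il}-\xi_ig_{jl}. \tag{4}$$
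Since $\bar\Gamma^p_{ij}=\Gamma^p_{ij}-V^{-1}(V_i\delta^p_j+V_j\delta^p_i-g_{ij}V^p)$, we also have
$$\bar\nabla_iT_{jl}=\nabla_iT_{jl}+2V_iE_{jl}+V_jE_{il}+V_lE_{ij}-\xi_lg_{ij}-\xi_jg_{il}.$$
By (4), this is symmetric in $i,j$. Thus $S=\bar\nabla T$ is totally symmetric and trace-free.

*Step 2: the refined Kato inequality* (cf. [Bo]). Let $\tau=|T|_{\bar g}=\sqrt6\,(Vv)^3$. Choose a $\bar g$-orthonormal frame in which $d\tau$ has only a first component. With Greek indices running over $\{2,3\}$, put
$$\sigma_0=S_{111}^2,\quad \sigma_1=\sum S_{11\alpha}^2,\quad \sigma_2=\sum S_{1\alpha\beta}^2,\quad \sigma_3=\sum S_{\alpha\beta\gamma}^2 .$$
Then
$$|d\tau|_{\bar g}^2\le\sum_{j,l}S_{1jl}^2=\sigma_0+2\sigma_1+\sigma_2,\qquad |S|_{\bar g}^2=\sigma_0+3\sigma_1+3\sigma_2+\sigma_3 .$$
The relation $S_{11i}=-S_{22i}-S_{33i}$ gives $\sigma_0\le2\sigma_2$ and $\sigma_1\le2\sigma_3$. Hence
$$3|S|_{\bar g}^2-5|d\tau|_{\bar g}^2\ \ge\ (4\sigma_2-2\sigma_0)+(3\sigma_3-\sigma_1)\ \ge\ 0. \tag{5}$$

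*Step 3: the Simons formula* (cf. [CY]). Let $\lambda_i$ be the eigenvalues of $E$. The $\bar g$-eigenvalues of $T$ are $t_i=V^3\lambda_i$. Work in a $\bar g$-orthonormal eigenframe, with sectional curvatures $\bar K_{ij}$. Step 1 gives
$$(\bar\Delta T)_{ii}=\sum_j[\bar\nabla_j,\bar\nabla_i]T_{ji}=\sum_{j\ne i}\bar K_{ij}(t_i-t_j),$$
and so
$$\tfrac12\bar\Delta\tau^2=|S|_{\bar g}^2+V^6\sum_{i<j}\bar K_{ij}(\lambda_i-\lambda_j)^2. \tag{6}$$
Let $P=V^2+|\nabla V|^2$ and $\{i,j,l\}=\{1,2,3\}$. The corresponding sectional curvature of $g$ is $K_{ij}=1-\lambda_l$. The conformal change formula and (1) give
$$\bar K_{ij}=V^2K_{ij}+V^2(\lambda_i-1)+V^2(\lambda_j-1)-|\nabla V|^2=-P-2V^2\lambda_l .$$
Since $E$ is trace-free,
$$\sum_{i<j}(\lambda_i-\lambda_j)^2=18w^2,\qquad \sum_{i<j}\lambda_l(\lambda_i-\lambda_j)^2=-9\det E\le18w^3 . \tag{7}$$
For the last inequality, note that the characteristic polynomial $t^3-3w^2t-\det E$ has three real roots, so it is nonpositive at its local minimum $t=w$. Equality means that the roots are $(-2w,w,w)$.

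Combining (5), (6) and (7),
$$\tau\bar\Delta\tau-\tfrac23|d\tau|^2_{\bar g}\ge-3(P+2V^2w)\tau^2 .$$
The left side equals $3\tau^{5/3}\bar\Delta\tau^{1/3}$, so $\bar\Delta(Vv)\ge-(P+2V^2w)Vv$. Finally,
$$\bar\Delta(Vv)=V^3\operatorname{div}\big(V^{-1}\nabla(Vv)\big)=-V^3Lv-PVv .$$
Thus $Lv\le2wv$, and equality forces equality in (7). ∎

**Lemma 3.** *Let $F\in C^{1,\alpha}(M)$ be nonnegative and not identically zero. There is a positive $u\in C^0(M)\cap C^3(M^\circ)$ with $Lu=F$, with $|\nabla u|$ bounded, and with $|\nabla^2u|\in L^2(\mu)$.*

*Proof.* Complete the Lipschitz functions on $M$ in the Hilbert norm $\|u\|^2=\int(|\nabla u|^2+2u^2)\,d\mu$. By the Riesz representation theorem, $\|u\|^2-2\int Fu\,d\mu$ has a unique minimiser $u$. Replacing $u$ by $|u|$ does not increase this functional, so $u\ge0$. The minimiser solves $Lu=F$ weakly, so $u\in C^3(M^\circ)$.

At the boundary we use the standard device of treating the distance $s$ to $\partial M$ as a radial variable. In Fermi coordinates,
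$$g=ds^2+g_{\alpha\beta}(s,y)\,dy^\alpha dy^\beta,\qquad d\mu=\rho(s,y)\,s\,ds\,dy .$$
Here $\rho$ is smooth and positive up to $s=0$, because $V=0$ and $\partial_sV>0$ there.

Put $s=|x|$ with $x\in\mathbb R^2$, and regard all functions as functions of $(x,y)\in\mathbb R^4$. Since $s\,ds$ is the radial measure of the plane, $u$ is of class $H^1$ and is a weak solution, also across $x=0$, of
$$\operatorname{div}_x(\rho\nabla_xu)+\partial_\alpha(\rho g^{\alpha\beta}\partial_\beta u)-2\rho u=-\rho F .$$
Indeed, for test functions invariant under rotations of $x$, this is the Euler–Lagrange equation of $u$. Any other test function can be averaged over these rotations without changing the weak formulation.

This equation is uniformly elliptic with Lipschitz coefficients, and the points with $x=0$ are now interior points. So $u\in C^1\cap W^{2,2}_{\rm loc}$ as a function of $(x,y)$. Derivatives in $s$ are radial derivatives in $x$, so the bounds on $\nabla u$ and $\nabla^2u$ follow.

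By the strong maximum principle, applied in these charts and in $M^\circ$, the zero set of $u$ is open in $M$. It is also closed, and $F\not\equiv0$, so it is empty. ∎

The next identity is of Obata's type [O]. It is a local form of the conformal invariance of $\int(R^2-12|\mathring{\operatorname{Ric}}|^2)$ in dimension four, and it replaces the Gauss–Bonnet–Chern formula.

**Lemma 4.** *Let $u$ be as in Lemma 3 and let $\phi=Lu/(2u)$. Then*
$$\int_M\phi^2\,d\mu\ge\mu(M).$$
*If equality holds, then $E(\nabla u,\cdot)=0$.*

*Proof.* Put
$$f=\log u,\quad G=|\nabla f|^2,\quad q=\frac{\Delta_Vu}{u}=2-2\phi,\quad A=\nabla^2f-df\otimes df,\quad b=\frac{\langle\nabla V,\nabla f\rangle}{V}.$$
Then $\Delta_Vf=q-G$ and $\operatorname{tr}A+b=q-2G$. Cauchy–Schwarz, applied to $b$ and the three eigenvalues of $A$, gives
$$N:=|A|^2+b^2-\tfrac14(q-2G)^2\ \ge\ 0,$$
with equality only if $A=bg$.

By (1), $\operatorname{Ric}-\nabla^2\log V=3g+V^{-2}dV\otimes dV$. Also $|A|^2=|\nabla^2f|^2-\langle\nabla f,\nabla G\rangle+G^2$. Bochner's formula for $\Delta_V$ therefore reads
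$$\begin{aligned}
\tfrac12\Delta_VG&=|\nabla^2f|^2+\langle\nabla f,\nabla(q-G)\rangle+3G+b^2\\
&=N+\tfrac14q^2+(3-q)G+\langle\nabla f,\nabla q\rangle .
\end{aligned}$$
Add to this $\operatorname{div}_V\big((3-q)\nabla f\big)=(3-q)(q-G)-\langle\nabla f,\nabla q\rangle$. For $X=\frac12\nabla G+(3-q)\nabla f$ we obtain
$$\operatorname{div}_VX=N+3q-\tfrac34q^2=N+3(1-\phi^2). \tag{8}$$

By Lemma 3, $\phi$ is bounded and $|X|\in L^2(\mu)$. Let $\eta_\varepsilon=\min\{1,(V/\varepsilon-1)_+\}$. Since $\mu\{V<2\varepsilon\}=O(\varepsilon^2)$, the norms $\|\nabla\eta_\varepsilon\|_{L^2(\mu)}$ stay bounded as $\varepsilon\downarrow0$. Hence
$$\Big|\int\eta_\varepsilon\operatorname{div}_VX\,d\mu\Big|=\Big|\int\langle\nabla\eta_\varepsilon,X\rangle\,d\mu\Big|\le C\Big(\int_{\{V<2\varepsilon\}}|X|^2d\mu\Big)^{1/2}\longrightarrow0 .$$
Since $\eta_\varepsilon\uparrow1$ and $N\ge0$, (8) yields
$$3\int(\phi^2-1)\,d\mu=\int N\,d\mu\ge0 .$$

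If equality holds, then $A=bg$. In terms of $\psi=1/u$ and $a=-b\psi$, we have
$$\nabla^2\psi=ag,\qquad \langle\nabla V,\nabla\psi\rangle=aV .$$
The divergence of the first equation gives $-2\nabla a=(E+2g)\nabla\psi$. The gradient of the second, with (1), gives $\nabla a=(E-g)\nabla\psi$. Hence $E\nabla\psi=0$. ∎

## 3. Proof of Theorem 1

**Equivalence of (2) and (3).** The outward unit normal on $\Sigma_i$ is $\nu=-\nabla V/k_i$. By the Gauss equation, $\Sigma_i$ has curvature
$$K=3-\operatorname{Ric}(\nu,\nu)=1-E(\nu,\nu). \tag{9}$$
Since $\operatorname{div}E=0$, (1) gives $\operatorname{div}(E\nabla V)=V|E|^2$. Integrate this identity and $\Delta V=-3V$, and apply Gauss–Bonnet on each $\Sigma_i$:
$$\int_M|E|^2d\mu=\sum_ik_i\big(2\pi\chi(\Sigma_i)-|\Sigma_i|\big),\qquad 3\mu(M)=\sum_ik_i|\Sigma_i|. \tag{10}$$
So (2) and (3) are equivalent, and so are their equality cases.

**The case $E\equiv0$.** Here $g$ has constant curvature $1$ and $\nabla^2V=-Vg$. Along unit speed geodesics from a maximum point $p$ of $V$, we have $V=V(p)\cos t$. These geodesics therefore first reach $\partial M$ at $t=\pi/2$.

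Thus $\exp_p$ defines a local isometry $S^3_+\to M$ that preserves interior and boundary. By compactness it is a covering. Since $V=V(p)\cos t$, the point $p$ has only one preimage, so the triple is the hemisphere. From now on we assume $E\not\equiv0$.

**The inequality.** The function $2wv=2w^{4/3}$ is of class $C^{1,1/3}$, because $z\mapsto|z|^{4/3}$ is of this class on Euclidean space. Let $u$ be the solution of
$$Lu=2wv$$
given by Lemma 3. We claim that $v\le u$.

Scale $V$ so that $V\le1$, and note that $\Delta_V\log V=-3$. For $\varepsilon>0$, the function $z=v-u+\varepsilon\log V$ attains its maximum at an interior point $p$. If $v(p)>u(p)$, then $w(p)>0$, so $v$ is smooth near $p$ and $L(v-u)\le0$ there by Lemma 2. Therefore
$$0\ge\Delta_Vz(p)\ge2(v-u)(p)-3\varepsilon .$$
So $(v-u)(p)\le3\varepsilon/2$, and this is also true if $v(p)\le u(p)$. Hence $z\le3\varepsilon/2$ on $M^\circ$. Letting $\varepsilon\to0$ proves the claim.

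It follows that $\phi=Lu/(2u)=wv/u$ satisfies $0\le\phi\le w$. By Lemma 4,
$$\frac16\int_M|E|^2d\mu=\int_Mw^2\,d\mu\ \ge\ \int_M\phi^2\,d\mu\ \ge\ \mu(M). \tag{11}$$
This is (2).

**Equality.** On the cylinder $|E|^2=6$, so every triple it covers gives equality.

Conversely, suppose that both inequalities in (11) are equalities. The first gives $v=u$ wherever $v>0$. So the continuous function $v\not\equiv0$ takes no value in $(0,\min u)$. As $M$ is connected, $v=u>0$ everywhere, and $Lv=2wv$.

By Lemma 2, $E$ has eigenvalues $(-2w,w,w)$ and is therefore invertible. By Lemma 4, $u$ is constant. The equation $Lv=2wv$ then gives $w=1$. Hence there is a smooth unit vector field $e$, defined up to sign, such that
$$E=g-3\,e\otimes e,\qquad \nabla^2V=-3V\,e\otimes e. \tag{12}$$

Apply (4) to $T=Vg-3Ve\otimes e$, with $l=j$ and with orthonormal directions $i\ne j$ perpendicular to $e$. It reads $V_i=-2V_i$. Therefore $\nabla V=e(V)\,e$. By (12), every covariant derivative of $\nabla V$ is a multiple of $e$, so $e(V)\nabla e=0$. Since $\Delta V<0$ in $M^\circ$, the set where $\nabla V\ne0$ is dense. Thus $e$ is parallel.

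So $g$ is locally the product of a line tangent to $e$ and a surface. The field $e$ is normal to $\Sigma_1$, which has curvature $3$ by (9). Along the normal geodesics from $\Sigma_1$, (12) gives $V=(k_1/\sqrt3)\sin(\sqrt3\,t)$. These geodesics therefore first return to $\partial M$ at $t=\pi/\sqrt3$.

The normal exponential map is thus a local isometry from the product $[0,\pi/\sqrt3]\times\Sigma_1$ to $M$ that preserves interior and boundary. Hence it is a covering. Since $\Sigma_1$ is covered by $(S^2,\frac13g_{\rm can})$, the triple is covered by the cylinder. ∎

This completes the proof of Theorem C. Theorems A, D and E of [A] are immediate consequences.

**Corollary 5.** *Let $(M^3,g,V)$ be a compact static triple with scalar curvature $6$.*

1. *If $|E|^2\le6$, or if $\operatorname{Ric}\ge0$, then the triple is the hemisphere or is covered by the cylinder.*
2. *If $M$ is simply connected, $\partial M$ is connected and $|\partial M|\ge4\pi/3$, then the triple is the hemisphere.*

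*Proof.* Suppose the triple is not the hemisphere. If $|E|^2\le6$, equality holds in (2). If $\operatorname{Ric}\ge0$, then $K\le3$ by (9), so $2\pi\chi(\Sigma_i)\le3|\Sigma_i|$ and equality holds in (3). Part 2 follows from Theorem C, since the cylinder has two boundary components. ∎

## Appendix. The topological theorem

The remaining theorem of [A], Theorem B, was not needed above. It too has a short proof, without area-minimising surfaces. The arguments are the weighted Myers theorem [Q] and Frankel's argument [F], the latter run in the optical metric as in Galloway [Ga].

**Theorem B (Ambrozio).** *Let $(M^3,g,V)$ be a compact oriented static triple with scalar curvature $6$. Then the universal cover $\tilde M$ is compact, and every boundary component is a sphere. At most one boundary component is an unstable minimal surface, and if one is, then $M$ is simply connected.*

*Proof.* **Compactness.** Two interior points of $\tilde M$ are joined by a minimising geodesic $\gamma$ in the interior. To see this, minimise length in the double of $\tilde M$, whose metric is complete and $C^2$. A minimiser cannot cross the boundary transversally, since folding it back would give a minimiser with a corner. It cannot touch the boundary tangentially, since the boundary is totally geodesic.

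By (1), $\operatorname{Ric}(\gamma',\gamma')=3+V''/V$. For $\varphi$ vanishing at the endpoints of $\gamma$, the second variation formula and integration by parts give
$$2\int\varphi'^2\ \ge\ \int\Big(3+\frac{V''}{V}\Big)\varphi^2=\int\Big(3\varphi^2-\varphi'^2+\big(\varphi'-\tfrac{V'}{V}\varphi\big)^2\Big).$$
So $\int\varphi'^2\ge\int\varphi^2$, and $\gamma$ has length at most $\pi$. Hence $\tilde M$ is compact.

**Spheres.** Since $\pi_1(M)$ is finite, with real coefficients we have $H_1(M)=0$ and $H_2(M,\partial M)\cong H^1(M)=0$. The exact sequence of the pair gives $H_1(\partial M)=0$. The boundary is orientable, so its components are spheres.

**Unstable components.** Suppose $\Sigma_1$ and $\Sigma_2$ are both unstable. Push each slightly inward, with speed a positive first eigenfunction of its Jacobi operator. This gives disjoint interior surfaces $S_1,S_2$ with mean curvature $H=\operatorname{div}_{S_j}n<0$, where $n$ is the unit normal pointing away from $\Sigma_j$.

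The metric $\bar g=V^{-2}g$ is complete on $M^\circ$, so there is a shortest $\bar g$-geodesic between $S_1$ and $S_2$. Each $S_j$ cuts off a collar of $\Sigma_j$, so this geodesic leaves $S_j$ in the direction $n$. The $\bar g$-distance $d_j$ from $S_j$ is smooth near the interior of the geodesic, and its level surfaces $S$ move with $g$-normal speed $V$. By (1), their mean curvatures satisfy
$$\partial_tH=-\Delta_SV-\big(\operatorname{Ric}(n,n)+|\mathrm{II}|^2\big)V=H\,n(V)-|\mathrm{II}|^2V ,$$
so they remain negative. But $d_1+d_2$ has a minimum at the midpoint of the geodesic, where therefore
$$H_1+H_2=V\operatorname{tr}_{n^\perp}\nabla^2(d_1+d_2)\ge0 .$$
This is a contradiction.

Finally, an unstable boundary sphere has $|\pi_1(M)|$ unstable lifts to the compact triple $\tilde M$. By what we just proved, $\pi_1(M)$ is trivial. ∎
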